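\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Oracle Inference for Dyadic Data with Unknown Node Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial methods for dyadic data require the researcher to know which nodes are close. We show that this knowledge is unnecessary in regressions with node fixed effects, common slopes, and exogenous latent interactions, and we determine exactly how much node dependence can be tolerated without loss of precision. A low-rank correction removes the interaction that produces non-Gaussian limits. With White standard errors, the corrected estimator gives uniformly asymptotically exact intervals that are as short as those of an oracle observing every node variable. No locations, bandwidth, stationarity, or mixing are needed, and fixed regressors such as log distance are allowed. For every balanced design, intervals of oracle length exist if and only if an explicit spectral quantity tends to zero. On a planar lattice with finitely many interaction terms, polynomially decaying correlations must decay faster than inverse distance. Knowing the locations does not improve this threshold.
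\end{abstract}

\section{Introduction}

Gravity regressions explain trade, migration, or commuting between two locations by distance, borders, and an effect for each location. The effects absorb what a location contributes on its own. They leave in the disturbance how well the unobserved characteristics of two locations match. Those characteristics are correlated across locations, through geography and also through industries, institutions, and other links that the researcher may never observe.

\citet{hls}, henceforth HLS, develop inference for dyadic data whose nodes form a stationary, rapidly mixing field on a known lattice. They show that node interactions can make the limit of least squares non-Gaussian. Their interval, which combines a spatial jackknife with subsampling, is valid pointwise and conservative in that case. HLS also point out two limits of their theory. It does not cover the fixed geographic regressors and possible nonstationarity of their own commuting application, and dependence along economic distances would need further conditions.

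This paper asks how much a researcher must know about node dependence, and how much precision that dependence must cost. For fixed-effect regressions with common slopes and exogenous latent characteristics, the answer to both questions is nothing, up to a threshold that we identify exactly.

The first contribution is an estimator that removes the node interaction. A small random set of \emph{anchor} nodes is used to predict the interaction between two other nodes from their dyads with the anchors. After this prediction is subtracted, only the independent dyad shocks matter to first order. White standard errors and normal critical values then give exact asymptotic coverage, uniformly over a class that permits long memory, nonstationarity, unknown clusters, and infinitely many interaction terms of any strength (Theorem~\ref{thm:upper}).

The second contribution is a necessary and sufficient condition. Let $\kappa_n$ bound the factor by which dependence inflates the variance of a sum over nodes. Let $\bar\lambda_k$ bound the eigenvalues of the interaction, and let $\mu_j$ be the eigenvalues of the demeaned regressor matrix, scaled so that $\sum_j\mu_j^2=1$. With one regressor, a uniformly valid interval as short as that of an oracle who observes the interaction exists if and only if
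\begin{equation}
 \sum_j\min\{\mu_j^2,\ \kappa_n\tau_n|\mu_j|\}\longrightarrow0,
 \qquad \tau_n=\sum_k\min\{\bar\lambda_k,n^{-1/2}\}.
 \label{eq:intro}
\end{equation}
The anchor interval attains oracle length whenever any interval does (Theorem~\ref{thm:iff}). For regressors such as log distance, the condition is simply $\kappa_n\tau_n\to0$. Suppose that correlations on a $\nu$-dimensional lattice decay like $d^{-\vartheta}$ and that $\bar\lambda_k=k^{-s}$. The condition becomes $\vartheta>\nu(s+1)/(2s)$. Below or at this threshold no procedure attains oracle length, even with known locations (Theorem~\ref{thm:lattice}).

The third contribution concerns the degenerate model of HLS, which has random regressors. Applied to the scores, the same correction eliminates the non-Gaussian term from the limit. This gives an exact interval, shorter than the subsampling interval, that uses no spatial information (Theorem~\ref{thm:random}).

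Earlier work on dependent nodes takes the geometry as given: an ordering in \citet{jochmans}, a network in \citet{canen}, and a lattice in HLS and \citet{hl}, following \citet{conley}. For cross-sectional data, \citet{muller} allow strong dependence at known locations, and \citet{leung} allows unknown weak dependence at a slower rate. With independent row and column effects, \citet{menzel} shows that the law of the sample mean cannot be estimated uniformly. \citet{ddg} obtain uniform validity on a restricted class with a possibly conservative test. \citet{hlsw} obtain uniformly exact coverage by random matching, at a slower rate under degeneracy. These results do not conflict with ours, because our fixed effects absorb the first-order node terms whose unknown size causes Menzel's impossibility.

Estimating the interaction is the central idea of the literature on interactive effects \citep{bai,moon,cfw}. Recent papers allow weak factors \citep{awz} or nonparametric heterogeneity \citep{fw,fk,zeleneev}. That literature permits correlation between the latent variables and the regressors, which we exclude. In exchange, we need no condition on the number, strength, or separation of the factors beyond summability, and we obtain a converse. The algebraic form of our correction is the Nystr\"om approximation \citep{williams} with a truncated core \citep{nakatsukasa}; \citet{owen} use the same identity to predict a held-out block. The lower bound uses the second-moment method for spiked matrices \citep{perry}. To our knowledge, the oracle property under unknown node dependence and the criterion \eqref{eq:intro} are new.

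Section~\ref{sec:model} sets out the model and Section~\ref{sec:est} the procedure. Section~\ref{sec:theory} contains the main theorems, Section~\ref{sec:random} treats random regressors, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{Dyadic Model with Dependent Nodes}
\label{sec:model}

\subsection{Dyadic model and interaction}

For each pair $1\le i<j\le n$ we observe
\begin{equation}
 y_{ij}=x_{ij}^\top\beta+\alpha_i+\alpha_j+u_{ij}.
 \label{eq:model}
\end{equation}
The regressors $x_{ij}\in\mathbb R^K$ are nonrandom or conditioned upon, and $K$ is fixed. The effects $\alpha_i$ are unrestricted and may be random. Everything except $K$ and a constant $B\ge3$ may change with $n$.

A dyadic variable is stored as a symmetric $n\times n$ matrix with zero diagonal, which gives $Y$, $U$, and $X_1,\dots,X_K$. For $b\in\mathbb R^K$ put $X_b=\sum_lb_lX_l$. We write $\ip{H}{H'}=\tr(H^\top H')$ and use $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms. The block with rows in $T$ and columns in $S$ is $H_{TS}$, padded with zeros when needed.

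\begin{assumption}[Dyadic representation]
\label{a:rep}
$u_{ij}=h_{ij}(Z_i,Z_j,Q_{ij})$, where the $Q_{ij}$ are mutually independent and independent of $\mathcal Z=\sigma(Z_1,\dots,Z_n)$. With $\xi_{ij}=E[u_{ij}\mid\mathcal Z]$ and $\zeta_{ij}=u_{ij}-\xi_{ij}$,
\[
 \sigma_{ij}^2:=E[\zeta_{ij}^2\mid\mathcal Z]\ge1/B,\qquad E[\zeta_{ij}^4\mid\mathcal Z]\le B.
\]
\end{assumption}

Take a nonincreasing envelope $(\bar\lambda_k)_{k\ge1}$ of nonnegative numbers with $\sum_k\bar\lambda_k\le B$ and $\bar\lambda_2\ge n^{-1/2}$, and define $\tau_n$ as in \eqref{eq:intro}.

\begin{assumption}[Interaction expansion]
\label{a:int}
Almost surely $\xi_{ij}=\sum_k\lambda_kf_{ik}f_{jk}$, a finite or countable sum with constants $|\lambda_k|\le\bar\lambda_k$, where $f_{ik}$ is a function of $Z_i$. With $\omega_i=\sum_k|\lambda_k|f_{ik}^2$,
\[
 Ef_{ik}=0,\qquad \frac1n\sum_{i=1}^nE[f_{ik}f_{il}]=\one\{k=l\},\qquad E[(1+\omega_i)f_{ik}^2]\le B .
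\]
\end{assumption}

This is an orthonormal version of the summable expansion in Assumption~6 of HLS, imposed here on the disturbance. Suppose that the nodes share a marginal law and that $h_{ij}$ is one symmetric function. The first-order Hoeffding terms of the disturbance can then be moved into $\alpha_i+\alpha_j$, so the centering is automatic and no degeneracy is being assumed. The moment bound holds, for suitable $B$, if the $f_{ik}$ have bounded fourth moments. The assumption does exclude latent characteristics whose means vary with the regressors. It also excludes node-specific slopes, which produce the $\sqrt n$ case of HLS.

The number $\tau_n$ measures how much interaction can lie hidden below the noise. It tends to zero for every fixed envelope. It has order $n^{-1/2}$ for finitely many terms and order $n^{-(s-1)/(2s)}$ when $\bar\lambda_k=k^{-s}$.

\subsection{Node dependence of unknown form}

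Let $b_{ij}$ be the total variation distance between the law of $(Z_i,Z_j)$ and the product of its marginals.

\begin{assumption}[Strength of dependence]
\label{a:dep}
For a number $\kappa_n\ge2$, at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\Var\{\sum_ig_i(Z_i)\}\le\kappa_n\sum_i\Var\{g_i(Z_i)\}$ for all square-integrable $g_1,\dots,g_n$.
\item $\omega_i\le B$ almost surely and $1+\sum_{j\ne i}\min\{1,b_{ij}/\tau_n\}\le\kappa_n$ for every $i$.
\end{enumerate}
\end{assumption}

Neither condition involves a distance. If $\rho_{ij}$ is the maximal correlation between $Z_i$ and $Z_j$, then (i) holds whenever $\kappa_n\ge\max_i\sum_j\rho_{ij}$. Examples are unobserved clusters of size at most $\kappa_n$ and unobserved dependency graphs of degree at most $\kappa_n-1$. The key quantity is
\[
 \eps_n=\kappa_n\tau_n .
\]
Condition (ii) accommodates $\beta$-mixing. On a $\nu$-dimensional lattice, $b_{ij}\le C(1+d_{ij})^{-\mathfrak d}$ with $\mathfrak d>\nu$ gives $\eps_n=O(\tau_n^{1-\nu/\mathfrak d})$. HLS require $\mathfrak d>8\nu$.

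\subsection{The design and the oracle benchmark}

For a node set $T$, let $\Pi_T$ be the orthogonal projection onto symmetric matrices that have zero row sums and vanish on the diagonal and outside $T\times T$. This is the within transformation for the dyads in $T$. Provided $\beta$ is identified, we may demean the regressors and reparametrize so that they are orthonormal.

\begin{assumption}[Balanced design]
\label{a:des}
$X_l\one=0$, $\ip{X_l}{X_m}=\one\{l=m\}$, and $\sum_j\|x_{ij}\|^2\le B/n$ for every $i$.
\end{assumption}

Only the last condition is a restriction: no node carries much more than its share of the regressor variation. Under this scaling, an error of order one corresponds to the rate $n$ in the original units. Let $\mathcal P_n$ be the class of models \eqref{eq:model}, with any $\beta$, that satisfy Assumptions~\ref{a:rep}--\ref{a:dep}. A statement holds \emph{uniformly} if it holds along every sequence of models in $\mathcal P_n$ and every sequence of unit contrasts $a$.

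An oracle who observes the $\xi_{ij}$ subtracts them and runs least squares. Its estimator and conditional variance are
\[
 \widehat\beta_{\rm or}=\beta+(\ip{X_l}{\zeta})_{l\le K},\qquad V_{\rm or}=2\sum_{i\ne j}x_{ij}x_{ij}^\top\sigma_{ij}^2 .
\]
Ordinary least squares can fall far short of this benchmark.

\paragraph{Example 1.}
{\itshape
Place $n=N^2$ nodes on a square grid and let the regressor, in its original units, be $\log d_{ij}$. Let $u_{ij}=Z_iZ_j+\zeta_{ij}$, where $Z$ is a centered Gaussian field with unit variance, correlation $1/5$ between adjacent sites, and no other correlation. The demeaned regressor satisfies $\ddot x_{ij}=\log(d_{ij}/N)+O(1)$ and $\|\ddot X\|_F\asymp n$. The least squares error is $\ip{\ddot X}{U}/\|\ddot X\|_F^2$. There are $4n\{1+o(1)\}$ ordered adjacent pairs, so the numerator has mean $-\{\frac25+o(1)\}n\log n$. Its standard deviation is $O(n)$. Hence every interval centered at least squares with length $O_p(1/n)$ has coverage tending to zero. Here $\kappa_n=2$, and the interval below has length of order $1/n$ and exact asymptotic coverage.
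\par}

Nearby nodes are similar, so dependence alone makes the interaction resemble a distance effect. This is why we correct the estimator and not only its standard error.

\section{Estimation and Confidence Intervals}
\label{sec:est}

\subsection{The anchor estimator}

Let $\Xi$ have entries $\sum_k\lambda_kf_{ik}f_{jk}$, including the diagonal. If $\Xi_{SS}$ has the same rank as $\Xi$, then $\Xi_{TT}=\Xi_{TS}\Xi_{SS}^+\Xi_{ST}$. This identity is algebraic and holds under any dependence. The estimator applies a regularized version to residuals. It uses a probability $p=p_n\in(0,1)$ and a threshold $\eta=\eta_n\ge0$.

\begin{enumerate}
\item \emph{Anchors.} Put each node in $S$ with probability $p$, independently of everything else. Let $T$ be the remaining nodes.

\item \emph{Instruments.} Obtain $X_l^\eta$ from $X_l$ by setting to zero its eigenvalues of absolute value at most $\eta$. Put $W_l=\Pi_TX_l^\eta$, $G=[\ip{W_l}{X_m}]_{l,m}$, and $\widehat\beta^{(0)}=G^{-1}(\ip{W_l}{Y})_l$.

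\item \emph{Correction.} Let $R(b)=Y-X_b$, and let $M$ be the $S\times S$ block of $\Pi_SR(\widehat\beta^{(0)})$. Its \emph{truncated inverse} $A$ has the same eigenvectors, with each eigenvalue $x$ replaced by $1/x$ if $|x|>\sqrt n$ and by zero otherwise. Put
\[
 \widehat\Xi(b)=R(b)_{TS}\,A\,R(b)_{ST}.
\]

\item \emph{Iteration.} Keeping $A$ fixed, compute
\[
 \widehat\beta^{(r+1)}=G^{-1}\bigl(\ip{W_l}{Y-\widehat\Xi(\widehat\beta^{(r)})}\bigr)_l .
\]
The anchor estimator $\widehat\beta$ is the value at $r=\lceil\log_2n\rceil+1$.
\end{enumerate}

\subsection{Variance estimation}

Let $\widehat\zeta=\Pi_T\{R(\widehat\beta)-\widehat\Xi(\widehat\beta)\}$ and $w_{ij}=(W_{l,ij})_l$. We use the White estimator and the normal interval
\begin{equation}
 \widehat V=2G^{-1}\Bigl(\sum_{i\ne j}w_{ij}w_{ij}^\top\widehat\zeta_{ij}^{\,2}\Bigr)G^{-\top},
 \qquad
 a^\top\widehat\beta\pm z_{1-\alpha/2}(a^\top\widehat Va)^{1/2}.
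 \label{eq:ci}
\end{equation}
The matrix $\widehat V$ is positive semidefinite and contains no cross-products between dyads. The procedure uses no data other than $Y$ and the regressors.

\section{Asymptotic Validity and the Sharp Threshold}
\label{sec:theory}

\subsection{Gaussian inference}

\begin{theorem}[Uniform validity and oracle equivalence]
\label{thm:upper}
Let Assumption~\ref{a:des} hold. Suppose that the smallest singular value of $[\ip{X_l^\eta}{X_m}]_{l,m}$ is bounded away from zero for large $n$, and that
\begin{equation}
 p_n\to0,\qquad \frac{\eps_n}{p_n}\max_l\|X_l^\eta\|_*\to0 .
 \label{eq:tuning}
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item Uniformly, $\widehat\beta-\beta=O_p(1)$, $\widehat V=O_p(1)$, and $a^\top(\widehat\beta-\beta)/(a^\top\widehat Va)^{1/2}\Rightarrow N(0,1)$.
\item If also $\max_l\|X_l-X_l^\eta\|_F\to0$, then uniformly $\widehat\beta-\widehat\beta_{\rm or}\to^P0$ and $\widehat V-V_{\rm or}\to^P0$.
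\end{enumerate}
\end{theorem}

No central limit theorem for the nodes is used, and none need hold. Part (i), with fixed $\eta$, covers regressors that have a substantial idiosyncratic component in addition to a low-rank one. Under part (ii), the random choice of anchors has no first-order effect.

\subsection{A necessary and sufficient condition}

Let $\mu_j(a)$ be the eigenvalues of $X_a$, so that $\sum_j\mu_j(a)^2=1$ for unit $a$. Define
\[
 \Delta_n(a)=\sum_j\min\{\mu_j(a)^2,\ \eps_n|\mu_j(a)|\},\qquad \Delta_n=\sup_{\|a\|=1}\Delta_n(a).
\]
We prove the converse on a small subclass. Let $\mathcal P_n^0\subset\mathcal P_n$ contain the models with identically distributed nodes, $Eu_{ij}=0$ for every dyad, and i.i.d.\ standard normal $\zeta_{ij}$ independent of $\mathcal Z$. In this subclass $V_{\rm or}=2I$. Fix $\alpha\in(0,1)$. A possibly randomized interval $C_n$ for $a^\top\beta$ is an \emph{oracle interval} if
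\[
 \liminf_n\inf_{P\in\mathcal P_n^0}P(a^\top\beta\in C_n)\ge1-\alpha
 \quad\text{and}\quad
 \sup_{P\in\mathcal P_n^0}P\bigl(|C_n|>2\sqrt2\,z_{1-\alpha/2}+c\bigr)\to0
\]
for every $c>0$. The length cannot be reduced, because the oracle faces a Gaussian location problem with variance two. The interval may depend on $\kappa_n$, the envelope, and any node locations.

\begin{theorem}[Characterization of oracle inference]
\label{thm:iff}
Under Assumption~\ref{a:des}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Delta_n\to0$.
\item For some $(p_n,\eta_n)$, the conclusions of both parts of Theorem~\ref{thm:upper} hold.
\item An oracle interval exists for every sequence of unit contrasts.
\end{enumerate}
Moreover, no oracle interval exists for a sequence of contrasts with $\Delta_n(a)\not\to0$.
\end{theorem}

There is no logarithmic gap between the two directions. The converse holds although the disturbances have mean zero given the regressors. It arises because dependence can align many undetectably weak interaction terms with the regressor.

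\subsection{Geographic regressors and long memory}

Call the design \emph{compact} if $\sup_{\|a\|=1}\sum_j\mu_j(a)^2\one\{|\mu_j(a)|\le\eta_n\}\to0$ whenever $\eta_n\to0$. If $X_a$ is within $c$ of a matrix of rank $r$ in Frobenius norm, this sum is at most $r\eta_n^2+c^2$. Approximation by block-constant matrices therefore shows that log distance on a grid, continuous functions of the rescaled locations, and same-region indicators for finitely many regions give compact designs. This presumes that the regressors are not asymptotically collinear with each other and the node effects.

\begin{theorem}[Compact designs]
\label{thm:lattice}
Let Assumption~\ref{a:des} hold and let the design be compact.
\begin{enumerate}[label=(\roman*)]
\item Oracle intervals exist if and only if $\kappa_n\tau_n\to0$. For a fixed envelope with finitely many nonzero terms, the condition is $\kappa_n=o(\sqrt n)$.
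\item Let the nodes occupy $\{1,\dots,N\}^\nu$, and replace Assumption~\ref{a:dep} by $\rho_{ij}\le(1+d_{ij})^{-\vartheta}$, where $\vartheta>0$. Put $\vartheta_*=\nu(s+1)/(2s)$ if $\bar\lambda_k=k^{-s}$ with $s>1$, and $\vartheta_*=\nu/2$ for a fixed envelope with finitely many nonzero terms. If $\vartheta>\vartheta_*$, all conclusions of Theorem~\ref{thm:upper} hold with $p_n=\eta_n=1/\log n$. If $\vartheta\le\vartheta_*$, no contrast has an oracle interval, even when the locations are known.
\end{enumerate}
\end{theorem}

Because $\vartheta_*<\nu$, oracle inference extends to long-memory fields, for which the long-run variances used by spatial HAC methods can be infinite. A single choice of tuning sequences works throughout the feasible range of $(\vartheta,s)$.

\section{Models with Random Regressors}
\label{sec:random}

Consider now the regression of HLS, $y_{ij}=x_{ij}^\top\beta+u_{ij}$, where $(x_{ij},u_{ij})$ is a function of $(Z_i,Z_j,Q_{ij})$ and the regressors are in their original units. In their degenerate case, the score is $x_{ij}u_{ij}=\xi_{ij}+\zeta_{ij}$, now with vector components. Their Theorem~3 shows that $n$ times the least squares error converges to $Q^{-1}(\mathcal Q+\mathcal E)$. Here $\mathcal E\sim N(0,\Omega_\zeta)$, and $\mathcal Q$ is an independent quadratic function of Gaussian variables whose law depends on the spatial covariances.

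We apply the correction to each coordinate of the score. Let $R_l(b)$ have entries $x_{ij,l}(y_{ij}-x_{ij}^\top b)$, and let $\widehat\beta^{(0)}$ be least squares on the dyads in $T$. Let $A_l$ be the truncated inverse of $R_l(\widehat\beta^{(0)})_{SS}$, and let $\widehat\xi_{ij,l}(b)$ be the entries of $R_l(b)_{TS}A_lR_l(b)_{ST}$. With sums over $i\ne j$ in $T$, iterate
\[
 \widehat\beta^{(r+1)}=\Bigl(\sum x_{ij}x_{ij}^\top\Bigr)^{-1}\sum\bigl\{x_{ij}y_{ij}-\widehat\xi_{ij}(\widehat\beta^{(r)})\bigr\}
\]
as many times as before. Put $\widehat\zeta_{ij}=x_{ij}(y_{ij}-x_{ij}^\top\widehat\beta)-\widehat\xi_{ij}(\widehat\beta)$ and $\widehat\Omega_\zeta=2n^{-2}\sum\widehat\zeta_{ij}\widehat\zeta_{ij}^\top$.

\begin{theorem}[Removal of the non-Gaussian term]
\label{thm:random}
Suppose that each coordinate of $x_{ij}u_{ij}$ satisfies Assumptions~\ref{a:rep}--\ref{a:dep}, apart from the lower bound on $\sigma_{ij}^2$. Suppose that $E\|x_{ij}\|^4\le B$ and that, with sums over all $i\ne j$,
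\[
 \frac1{n^2}\sum x_{ij}x_{ij}^\top\to^PQ>0,\qquad
 \frac2{n^2}\sum E[\zeta_{ij}\zeta_{ij}^\top\mid\mathcal Z]\to^P\Omega_\zeta>0 .
\]
If $p_n\to0$ and $\eps_n/p_n\to0$, then $n(\widehat\beta-\beta)\Rightarrow N(0,Q^{-1}\Omega_\zeta Q^{-1})$ and $\widehat\Omega_\zeta\to^P\Omega_\zeta$.
\end{theorem}

The theorem covers, for instance, the non-Gaussian simulation design of HLS. Adding an independent nonzero variable to a centered Gaussian lowers the probability of every symmetric interval. The Wald interval is therefore asymptotically strictly shorter than their subsampling interval whenever $a^\top Q^{-1}\mathcal Q$ is not identically zero. Unlike Theorems~\ref{thm:upper}--\ref{thm:lattice}, this result takes degeneracy as an assumption.

\section{Conclusion}
\label{sec:concl}

In fixed-effect dyadic regressions with exogenous latent interactions, node dependence affects inference only through a term that can be estimated and removed. Under \eqref{eq:intro}, its removal gives oracle precision without any knowledge of the geometry of dependence. When \eqref{eq:intro} fails, no method gives oracle precision.

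Three matters are outside the scope of the paper. With node-specific slopes, a long-run variance enters at first order and spatial methods such as those of HLS are still needed. We do not determine the optimal length beyond the threshold. Finally, the results are asymptotic, and we have not studied finite-sample performance or the practical choice of $p$ and $\eta$.

\appendix

\section{Proofs of Main Theorems}

We argue along an arbitrary sequence of models and contrasts. The constant $C$ depends only on $B$ and $K$. Put $m=|S|$. Since $\eps_n\ge n^{-1/2}$, the conditions $p\to0$ and $\eps_n/p\to0$ imply $m\to^P\infty$ and $m/n\to^P0$. We may therefore assume $4\le m\le n/2$. Let $\mathcal F$ be generated by $S$, $\mathcal Z$, and the $Q_{ij}$ with both endpoints in $S$ or both in $T$. Given $\mathcal F$, the entries of $\zeta_{TS}$ are independent and centered, with variances at most $B$.

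\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
The singular value condition bounds $\|X_l^\eta\|_*$ away from zero, so \eqref{eq:tuning} gives $\eps_n/p\to0$.

The node effects play no role. They do not enter $\widehat\beta^{(0)}$ or $M$. Since $M\one=0$, we have $A\one=0$. Hence they change $\widehat\Xi(b)$ only by a matrix of the form $c\one^\top+\one c^\top$, which $\Pi_T$ annihilates. We set $\alpha_i=0$.

\textit{Step 1: Properties of the instruments.}\quad
Since $(X_l^\eta)^2\preceq X_l^2$, each row of $X_l^\eta$ has norm at most $\sqrt{B/n}$. Lemma~\ref{l:within} gives
\begin{equation}
 \|W_l\|_F\le1,\qquad\|W_l\|_*\le6\|X_l^\eta\|_*,\qquad\max_i\sum_j\|w_{ij}\|^2\le C/n .
 \label{eq:W}
\end{equation}
Next, $E\|X_l-(X_l)_{TT}\|_F^2\le2p$ and $\|(X_l)_{TT}\one\|=\|(X_l)_{TS}\one\|\le\sqrt m$. The same lemma yields
\begin{equation}
 \|\Pi_TX_l-X_l\|_F\to^P0 .
 \label{eq:PiX}
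\end{equation}
Thus $G_{lk}=\ip{X_l^\eta}{\Pi_TX_k}=\ip{X_l^\eta}{X_k}+o_p(1)$, and $G^{-1}=O_p(1)$.

\textit{Step 2: Convergence of the iteration.}\quad
Put $d_r=\widehat\beta^{(r)}-\beta$ and $g=G^{-1}(\ip{W_l}{\zeta})_l=O_p(1)$. Lemma~\ref{l:nodes}(iii) gives $d_0=o_p(\sqrt n)$. Since $\|\Pi_SX_{d_0}\|\le\|d_0\|$, Lemma~\ref{l:nodes}(iv) shows that the $\mathcal F$-measurable matrix $M$ satisfies the hypothesis of Lemma~\ref{l:corr}, with $P$ the centering matrix. In the notation of that lemma,
\[
 d_{r+1}=g+G^{-1}\bigl(\ip{W_l}{\mathcal R(X_{d_r})}\bigr)_l .
\]
Hence there are $\varrho_n=o_p(1)$ and $c_n=O_p(1)$, not depending on $r$, such that
\begin{equation}
 \|d_{r+1}-g\|\le\varrho_n(1+\|d_r\|)+c_n\|d_r\|^2/\sqrt n .
 \label{eq:rec}
\end{equation}
Let $\bar d=\|d_0\|+2\|g\|+1=o_p(\sqrt n)$. With probability tending to one, $\varrho_n+c_n\bar d/\sqrt n\le1/2$. On that event, $\|d_r\|\le\bar d$ implies $\|d_{r+1}\|\le\|g\|+\frac12+\frac12\|d_r\|\le\bar d$. By induction,
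\[
 \|d_r\|\le2\|g\|+1+2^{-r}\bar d .
\]
At $r=\lceil\log_2n\rceil$ this is $O_p(1)$. One more use of \eqref{eq:rec} gives
\begin{equation}
 \widehat\beta-\beta=g+o_p(1).
 \label{eq:lin}
\end{equation}

\textit{Step 3: The Gaussian limit.}\quad
Given $(S,\mathcal Z)$, the variance $V$ of $g$ is the matrix in \eqref{eq:ci} with $\sigma_{ij}^2$ in place of $\widehat\zeta_{ij}^{\,2}$, and $V=O_p(1)$. Write $a^\top g=\ip{\bar W}{\zeta}$, where $\bar W=\sum_l(G^{-\top}a)_lW_l$. Since $\ip{\bar W}{X_a}=1$, we have $\|\bar W\|_F\ge1$ and $a^\top Va\ge2/B$. By \eqref{eq:W}, $\sum\bar W_{ij}^4=O_p(1/n)$. Lyapunov's theorem, applied conditionally, gives $a^\top g/(a^\top Va)^{1/2}\Rightarrow N(0,1)$.

\textit{Step 4: The variance estimator.}\quad
With $d=\widehat\beta-\beta=O_p(1)$,
\[
 \widehat\zeta-\zeta_{TT}=\Pi_T\{\mathcal R(X_d)-\mathcal R(0)-X_d\}+(\Pi_T\zeta-\zeta_{TT})+\Pi_T\mathcal R(0).
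\]
We show that each of the three terms $H$ on the right satisfies $\sum\|w_{ij}\|^2H_{ij}^2\to^P0$.

The first term has Frobenius norm $o_p(\sqrt n)$ by Lemma~\ref{l:corr}(ii), and $\|w_{ij}\|^2\le C/n$. For the other two, note that \eqref{eq:W} implies $\sum\|w_{ij}\|^2(c_i+c_j)^2\le C\|c\|^2/n$ for any vector $c$. By Lemma~\ref{l:within}, the second term has entries $-c_i-c_j$, with $\|c\|\le2\|\zeta_{TT}\one\|/|T|=O_p(1)$. The third has entries $\mathcal R(0)_{ij}-c_i-c_j$, with $\|c\|\le\|\mathcal R(0)\|_F/\sqrt{|T|}$. Lemma~\ref{l:corr}(iii) gives both $\sum\|w_{ij}\|^2\mathcal R(0)_{ij}^2\to^P0$ and $\|\mathcal R(0)\|_F=o_p(n)$, which suffices.

By Cauchy--Schwarz, we may therefore replace $\widehat\zeta_{ij}^{\,2}$ by $\zeta_{ij}^2$ in $\widehat V$. Each entry of $\sum w_{ij}w_{ij}^\top(\zeta_{ij}^2-\sigma_{ij}^2)$ is conditionally centered with variance $O(1/n)$. Thus $\widehat V-V\to^P0$, which proves (i).

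Under the condition in (ii), \eqref{eq:PiX} gives $\|W_l-X_l\|_F\to^P0$ and $G\to^PI$. Hence $g-(\widehat\beta_{\rm or}-\beta)\to^P0$ and $V-V_{\rm or}\to^P0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}
\begin{proof}
Suppose (a) holds. With $\eta=\eps_n$,
\[
 \|X_l-X_l^\eta\|_F^2+\eps_n\|X_l^\eta\|_*=\Delta_n(e_l)\le\Delta_n,
\]
where $e_l$ is a coordinate vector. Taking $p_n=\min\{\Delta_n^{1/2},1/2\}$ verifies all hypotheses of Theorem~\ref{thm:upper}, so (b) holds. Under (b), the interval \eqref{eq:ci} is an oracle interval, so (c) holds.

It remains to prove the last assertion, which also shows that (c) implies (a). Passing to a subsequence, suppose that $\Delta_n(a)$ is bounded away from zero and that $C_n$ is an oracle interval. Write $X=X_a=\sum_j\mu_jv_jv_j^\top$.

\textit{Step 1: A correlation pattern aligned with the regressor.}\quad
Let $H_\pm=\sum_{\pm\mu_j>0}\min\{|\mu_j|,\eps_n\}v_jv_j^\top$. One of these two matrices, call it $H$, satisfies $|\ip XH|\ge\Delta_n(a)/2$. Also $\|H\|\le\eps_n$, $\|H\|_F\le1$, and
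\[
 H_{ii}\le\sum_j|\mu_j|v_{ji}^2\le\{(X^2)_{ii}\}^{1/2}\le\sqrt{B/n}\le\sqrt B\,\tau_n .
\]
Thus $D=H/(2\sqrt B\,\tau_n)$ satisfies $\|D\|\le\kappa_n/2\le\kappa_n-1$ and, for some $c_0>0$,
\begin{equation}
 D\succeq0,\qquad D_{ii}\le1,\qquad\tau_n\|D\|_F\le1,\qquad\tau_n|\ip XD|\ge c_0 .
 \label{eq:D}
\end{equation}
Obtain $\Sigma$ from $D$ by setting the diagonal entries to one. It is a correlation matrix with $\|\Sigma\|\le1+\|D\|$ and $\|\Sigma-I\|_F\le\|D\|_F$. Since $X$ has zero diagonal, $\ip X\Sigma=\ip XD$.

\textit{Step 2: Two models.}\quad
Let $0<\theta\le1/(10B)$ be a constant to be chosen, and put $\ell_k=\theta\min\{\bar\lambda_{2k},n^{-1/2}\}$. The envelope is nonincreasing and $\bar\lambda_2\ge n^{-1/2}$, so $\sum_k\ell_k\ge\theta\tau_n/3$. Choose a finite $r$ with $\theta\tau_n/4\le\sum_{k\le r}\ell_k\le\theta\tau_n$. Set $\alpha_i=0$, take standard normal dyad shocks, and let
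\[
 \Xi=\sum_{k\le r}\ell_k(g_kg_k^\top-\tilde g_k\tilde g_k^\top),\qquad Z_i=(g_{ki},\tilde g_{ki})_{k\le r}.
\]
Under $P_0$, the $2r$ vectors are independent $N(0,I_n)$. Under $P_1$, a fair coin selects one of the two families $(g_k)$ and $(\tilde g_k)$. Given the coin, the vectors are independent and centered Gaussian, with covariance $\Sigma$ in the selected family and $I_n$ in the other.

In both models $Z_i\sim N(0,I_{2r})$, $Eu_{ij}=0$, and $E[(1+\omega_i)f_{ik}^2]\le1+6\theta\tau_n\le B$. To check Assumption~\ref{a:dep}(i), condition on the coin and expand functions of $Z_i$ in orthonormal multivariate Hermite polynomials. Distinct polynomials are uncorrelated, at the same or at different nodes. The covariance matrix of one nonconstant polynomial across nodes is either $I_n$ or an entrywise power of $\Sigma$. By Schur's product theorem, its norm is at most $\|\Sigma\|$. The marginal laws do not depend on the coin, so these covariance bounds also hold unconditionally. Hence
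\begin{equation}
 \Var\Bigl\{\sum_i\varphi_i(Z_i)\Bigr\}\le(1+\|D\|)\sum_i\Var\{\varphi_i(Z_i)\},\qquad\rho_{ij}\le|D_{ij}|\quad(i\ne j),
 \label{eq:member}
\end{equation}
for all square-integrable $\varphi_i$. Both models belong to $\mathcal P_n^0$ for every $\beta$. The remaining steps use only this fact and \eqref{eq:D}.

\textit{Step 3: The models are close, but their interactions differ.}\quad
Given the coin, replace the correlated vectors one at a time by standard normal vectors. Adding an independent matrix and discarding the diagonal cannot increase total variation distance. By Lemma~\ref{l:spike}, the distance between the laws of $U$ under $P_0$ and $P_1$ is at most
\begin{equation}
 C\sum_{k\le r}\ell_k(1+\|D\|_F)\le C\theta(\tau_n+1)\le C\theta .
 \label{eq:tv}
\end{equation}

Let $L=\ip X\Xi$. Under $P_0$, it has mean zero and variance $4\sum\ell_k^2\le4Bn^{-1/2}$, so $L\to^P0$. Under $P_1$, given the coin, its mean has absolute value $|\ip XD|\sum\ell_k\ge c_0\theta/4$. Its variance is at most $4\|\Sigma\|^2(\sum\ell_k)^2\le4(B+1)^2\theta^2$. Cantelli's inequality gives
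\begin{equation}
 P_1(|L|\ge c_0\theta/8)\ge\pi_0>0,
 \label{eq:sep}
\end{equation}
where $\pi_0$ depends on $c_0$ and $B$ but not on $\theta$.

\textit{Step 4: An oracle interval estimates $L$.}\quad
In either model let $\beta=ba$, with $b\sim N(0,n)$ drawn independently. Put $b^*=b+\ip X\zeta$. Given the data, $\mathcal Z$, and any randomization used by $C_n$, the law of $b$ is normal. Its mean is $\bar b=nb^*/(n+2)=b^*+o_p(1)$ and its variance is $s_n^2=2n/(n+2)$.

Let $\hat b$ be the midpoint of $C_n$, set to zero if $C_n$ is empty or unbounded. Put $t_n=|\hat b-\bar b|/s_n$ and $z=z_{1-\alpha/2}$. The half-length of $C_n$ is at most $s_nz+o_p(1)$. Its coverage, averaged over $b$, is therefore at most
\[
 E\{\Phi(t_n+z)-\Phi(t_n-z)\}+o(1).
\]
The function $t\mapsto\Phi(t+z)-\Phi(t-z)$ equals $1-\alpha$ at zero and is strictly decreasing on $[0,\infty)$. Coverage thus forces $t_n\to^P0$, so $\hat b=b^*+o_p(1)$. Since $\ip XY=b^*+L$, the statistic $\widehat L=\ip XY-\hat b$ satisfies $\widehat L=L+o_p(1)$ in both models.

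The event $\{|\widehat L|\ge c_0\theta/16\}$ then has probability tending to zero under $P_0$. By \eqref{eq:sep}, its probability under $P_1$ is at least $\pi_0-o(1)$. For $\theta$ small enough, this contradicts \eqref{eq:tv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}
\begin{proof}
Compactness implies that $\max_j|\mu_j(a)|\ge c_1>0$ for all unit $a$ and all large $n$. Hence, for any $\eta>0$,
\[
 \min\{c_1^2,c_1\eps_n\}\le\Delta_n(a)\le\sum_j\mu_j(a)^2\one\{|\mu_j(a)|\le\eta\}+\eps_n/\eta .
\]
Taking $\eta=\sqrt{\eps_n}$ and applying Theorem~\ref{thm:iff} proves (i).

In (ii), both envelopes give $\tau_n\asymp n^{\vartheta_*/\nu-1}$. Summing $\rho_{ij}$ over the lattice shows that Assumption~\ref{a:dep}(i) holds with $\kappa_n=O(n^{\max\{1-\vartheta/\nu,0\}}\log n)$. If $\vartheta>\vartheta_*$, then $\eps_n=O(n^{-c})$ for some $c>0$. Since $\|X_l^\eta\|_*\le1/\eta$ and the design is compact, Theorem~\ref{thm:upper} applies with $p=\eta=1/\log n$.

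Now let $\vartheta\le\vartheta_*$. Take a unit eigenvector $v$ of $X_a$ whose eigenvalue satisfies $|\mu|\ge c_1$. Then $|v_i|=|(X_av)_i|/|\mu|\le\sqrt{B/n}/c_1$. Put $D=c\,vv^\top/\tau_n$ for a small constant $c>0$. Its entries are bounded by a constant times $c\,n^{-\vartheta_*/\nu}$, while $1+d_{ij}\le\sqrt\nu\,n^{1/\nu}$. For small $c$ we therefore have $|D_{ij}|\le(1+d_{ij})^{-\vartheta}$, and \eqref{eq:D} holds with $c_0=cc_1$. By \eqref{eq:member}, the two models in Step~2 of the preceding proof lie in the present class. Steps~3 and~4 then exclude an oracle interval. The locations are the same in both models.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}
\begin{proof}
Let $W$ have entries $1/n$ for $i\ne j$ in $T$ and zeros elsewhere, so that $\|W\|_F\le1$ and $\|W\|_*\le2$. Put $U_l=R_l(\beta)$ and $d=n(b-\beta)$. Then $R_l(b)=U_l-H_l(d)$, where $H_l(d)$ has entries $x_{ij,l}x_{ij}^\top d/n$. By the moment bound, $\|H_l(d)\|_F\le O_p(1)\|d\|$ uniformly in $d$. The dyads touching $S$ form a vanishing fraction of all dyads, so $G:=n^{-2}\sum_{i\ne j\in T}x_{ij}x_{ij}^\top\to^PQ$.

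Let $d_r=n(\widehat\beta^{(r)}-\beta)$. By Lemma~\ref{l:nodes}(iii), $d_0=G^{-1}(\ip W{U_l})_l=o_p(\sqrt n)$. By Lemma~\ref{l:nodes}(iv), the $\mathcal F$-measurable matrix $R_l(\widehat\beta^{(0)})_{SS}$ satisfies the hypothesis of Lemma~\ref{l:corr} with $P=I$. The iteration reads
\[
 d_{r+1}=g+G^{-1}\bigl(\ip W{\mathcal R_l(H_l(d_r))}\bigr)_l,\qquad g=G^{-1}\frac1n\sum_{i\ne j\in T}\zeta_{ij}.
\]
The bounds of Lemma~\ref{l:corr} hold simultaneously for all $H$, so they apply to these random matrices. Thus \eqref{eq:rec} holds, and the argument leading to \eqref{eq:lin} gives $n(\widehat\beta-\beta)=g+o_p(1)$. The conditional Lyapunov theorem gives the stated limit.

By Lemma~\ref{l:corr}(ii) and (iii), $n^{-2}\sum\|\widehat\zeta_{ij}-\zeta_{ij}\|^2\to^P0$. Chebyshev's inequality, conditional on $(S,\mathcal Z)$, gives $2n^{-2}\sum\zeta_{ij}\zeta_{ij}^\top\to^P\Omega_\zeta$. Together these prove that $\widehat\Omega_\zeta$ is consistent.
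\end{proof}

\section{Technical Lemmas}

\subsection{Deterministic bounds}

\begin{lemma}[Within transformation]
\label{l:within}
Let $|T|=k\ge4$ and let $H$ be symmetric. Let $H^0$ agree with $H$ for $i\ne j$ in $T$ and vanish elsewhere. There is a vector $c$ such that $(\Pi_TH)_{ij}=H_{ij}-c_i-c_j$ for $i\ne j$ in $T$, and
\[
 \sqrt k\,\|c\|\le\|H^0-\Pi_TH\|_F\le\min\{\|H^0\|_F,\ 2\|H^0\one\|/\sqrt k\}.
\]
Moreover, $\|\Pi_TH\|_*\le6\|H\|_*$, and row $i$ of $\Pi_TH$ has norm at most $\|H_{i\cdot}\|+\|H\|_F/\sqrt k$.
\end{lemma}

\begin{proof}
The matrix $N=H^0-\Pi_TH$ is the projection of $H^0$ on matrices with off-diagonal entries $c_i+c_j$. Hence $\|N\|_F\le\|H^0\|_F$ and $\|N\|_F^2=\ip N{H^0}=2c^\top H^0\one$. Direct calculation gives $\|N\|_F^2=2(k-2)\|c\|^2+2(\one^\top c)^2\ge k\|c\|^2$. The display follows.

Next, $\|H^0\|_*\le2\|H\|_*$, and $N=c\one^\top+\one c^\top-2\diag(c)$ has nuclear norm at most $4\sqrt k\|c\|\le4\|H\|_*$. Finally, row $i$ of $\Pi_TH$ sums to zero, so it is the centered version of $(H_{ij}-c_j)_{j\in T\setminus\{i\}}$. Its norm is therefore at most $\|H_{i\cdot}\|+\|c\|$.
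\end{proof}

The next lemma requires neither an eigenvalue gap nor a positive semidefinite interaction.

\begin{lemma}[Truncated inverse]
\label{l:det}
Let $F:\ell^2\to\mathbb R^m$ be bounded and linear, and let $t>0$. Let $J$ be diagonal with entries $\pm1$, and let $\Omega$ be a bounded diagonal operator with $\frac12\Omega\preceq F^\top F+tI\preceq2\Omega$. Let $M$ be symmetric with $\|M-FJF^\top\|\le t$, and let $A$ be its inverse truncated at level $t$. Then
\[
 \|\Omega^{1/2}(J-JF^\top AFJ)\Omega^{1/2}\|\le64t,\qquad\|AFJ\Omega^{1/2}\|\le6 .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=FJF^\top$, $N=M-\Gamma$, and $O=FF^\top$. Since $J\Omega J=\Omega$,
\[
 J(F^\top F+tI)J\succeq\tfrac12\Omega\succeq\tfrac14F^\top F .
\]
Multiplying by $F$ on the left and $F^\top$ on the right gives $\Gamma^2+tO\succeq O^2/4$. Using $tO\preceq O^2/8+2t^2I$ and $\Gamma^2\preceq2M^2+2t^2I$, we obtain $O^2\preceq16M^2+32t^2I\preceq36(|M|+tI)^2$. The square root is operator monotone, so
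\[
 FF^\top\preceq6(|M|+tI).
\]
Consequently $\|\varphi(M)F\|^2\le6\sup_x\varphi(x)^2(|x|+t)$ for every function $\varphi$. In particular,
\[
 \|AF\|^2\le12/t,\qquad\|(I-MA)F\|^2\le12t,\qquad\|F^\top AF\|\le\||A|^{1/2}F\|^2\le12 .
\]

Let $\mathcal B=J-JF^\top AFJ$, so that $\|\mathcal B\|\le13$. We have
\begin{align*}
 F\mathcal B&=(I-MA)FJ+NAFJ,\\
 F\mathcal BF^\top&=(M-MAM)-N+MAN+NAM-NAN .
\end{align*}
These have norms at most $7\sqrt t$ and $5t$. Let $\bar F$ stack $F$ above $\sqrt t\,I$. Adding the norms of its four blocks gives $\|\bar F\mathcal B\bar F^\top\|\le32t$. Also
\[
 \|AFJ\bar F^\top\|^2\le\|A\Gamma\|^2+t\|AF\|^2\le4+12 .
\]
Finally, $\Omega^{1/2}=\mathcal K\bar F$ for $\mathcal K=\Omega^{1/2}(\bar F^\top\bar F)^{-1}\bar F^\top$, and $\|\mathcal K\|^2\le2$ because $\Omega\preceq2\bar F^\top\bar F$. Both claims follow.
\end{proof}

\subsection{Node sums and the correction}

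In this subsection, Assumptions~\ref{a:rep}--\ref{a:dep} hold, $p\to0$, and $\delta:=\eps_n/p\to0$. The lower bound on $\sigma_{ij}^2$ is not used. Put $t=\sqrt n$ and
\[
 \phi_i=(|\lambda_k|^{1/2}f_{ik})_k,\qquad
 \Omega=\diag(np|\lambda_k|+t),\qquad
 \psi_i=t^{1/2}\Omega^{-1/2}\phi_i .
\]
Let $J$ be the diagonal operator of the signs of the $\lambda_k$, with sign $+1$ at zero. Then $\Xi_{ij}=\phi_i^\top J\phi_j$. Let $P$ be either the identity or the centering matrix on $\mathbb R^S$. Let $F$ be $P$ times the matrix with rows $\phi_i^\top$, $i\in S$, so that $P\Xi_{SS}P=FJF^\top$.

Call a symmetric matrix $W$ \emph{admissible} if it is a function of $S$, vanishes on the diagonal and outside $T\times T$, and satisfies $\|W\|_F\le1$ and $\delta\|W\|_*\to^P0$. The instruments in the proofs of Theorems~\ref{thm:upper} and~\ref{thm:random} are admissible.

\begin{lemma}[Node sums]
\label{l:nodes}
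\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $E\|\psi_i\|^2+E\|\psi_i\|^4\le B\delta$, and $E\|\sum_iv_i\psi_i\|^2\le C\delta\|v\|^2$ for every $v\in\mathbb R^n$.
\item With probability tending to one, $\frac12\Omega\preceq F^\top F+tI\preceq2\Omega$.
\item For admissible $W$ there is $\Theta=o_p(1)$ such that $|\sum_{i,j}W_{ij}\psi_i^\top\mathcal M\psi_j|\le\Theta\|\mathcal M\|$ for all bounded operators $\mathcal M$ simultaneously. Also $\ip WU=o_p(\sqrt n)$.
\item $\|U_{SS}-\Xi_{SS}\|=o_p(\sqrt n)$. If $P$ is the centering matrix, $\|\Pi_SU-P\Xi_{SS}P\|=o_p(\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)}\quad We have $\psi_{ik}^2\le\min\{|\lambda_k|,(p\sqrt n)^{-1}\}f_{ik}^2$, and in particular $\|\psi_i\|^2\le\omega_i$. Assumption~\ref{a:int} gives
\begin{equation}
 E\|\psi_i\|^2+E\|\psi_i\|^4\le E[(1+\omega_i)\|\psi_i\|^2]\le B\tau_n/p .
 \label{eq:psi}
\end{equation}
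Let $\chi_i$ denote either $\psi_i$ or $\psi_i\psi_i^\top-E\psi_i\psi_i^\top$, the latter with the Hilbert--Schmidt inner product. We claim that in both cases
\begin{equation}
 E\Bigl\|\sum_iv_i\chi_i\Bigr\|^2\le C\delta\|v\|^2 .
 \label{eq:chi}
\end{equation}
Under Assumption~\ref{a:dep}(i), apply the variance bound to each coordinate and use \eqref{eq:psi}. Under Assumption~\ref{a:dep}(ii), for $i\ne j$ the variable $\ip{\chi_i}{\chi_j}$ is bounded and has mean zero under the product of the marginal laws. Hence $|E\ip{\chi_i}{\chi_j}|\le C\min\{\tau_n/p,b_{ij}\}$. The absolute row sums of the matrix $[E\ip{\chi_i}{\chi_j}]$ are then at most $C\kappa_n\tau_n/p$, which proves \eqref{eq:chi}.

\textit{(ii)}\quad Let $I_i=\one\{i\in S\}$. By orthonormality, $p\sum_iE\phi_i\phi_i^\top=\Omega-tI$. Hence $t\{\Omega^{-1/2}(F^\top F+tI)\Omega^{-1/2}-I\}$ equals
\[
 \sum_i(I_i-p)\psi_i\psi_i^\top+p\sum_i(\psi_i\psi_i^\top-E\psi_i\psi_i^\top)-\frac1m\Bigl(\sum_{i\in S}\psi_i\Bigr)\Bigl(\sum_{i\in S}\psi_i\Bigr)^\top,
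\]
where the last term is absent if $P=I$. The first two terms have expected squared Hilbert--Schmidt norm at most $Cn\delta$, by independence of the $I_i$ and by \eqref{eq:chi}. The last has expected norm at most $C\delta$. After division by $t=\sqrt n$, all three are $o_p(1)$.

\textit{(iii)}\quad Let $W=\sum_k\mu_kv_kv_k^\top$ be a spectral decomposition and take $\Theta=\sum_k|\mu_k|\|\sum_iv_{ki}\psi_i\|^2$. The stated inequality is immediate, and $E[\Theta\mid S]\le C\delta\|W\|_*$ by (i). The choice $\mathcal M=t^{-1}\Omega^{1/2}J\Omega^{1/2}$ gives $|\ip W\Xi|\le(1+B\sqrt n)\Theta$. Finally, $\ip W\zeta=O_p(1)$.

\textit{(iv)}\quad The matrix $U_{SS}-\Xi_{SS}$ is $\zeta_{SS}$ minus the diagonal of $\Xi_{SS}$. Since $E\omega_i^2\le B^2$, that diagonal has norm at most $(\sum_{i\in S}\omega_i^2)^{1/2}=O_p(\sqrt m)$. \citet[Theorem~2]{latala} shows that a matrix with independent centered entries $e_{ij}$ has expected operator norm at most a universal constant times
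\[
 \max_i\Bigl(\sum_jEe_{ij}^2\Bigr)^{1/2}+\max_j\Bigl(\sum_iEe_{ij}^2\Bigr)^{1/2}+\Bigl(\sum_{i,j}Ee_{ij}^4\Bigr)^{1/4}.
\]
Applied conditionally to the upper triangle of $\zeta_{SS}$, this gives $\|\zeta_{SS}\|=O_p(\sqrt m)$. By Lemma~\ref{l:within},
\[
 \Pi_SU=P(\Pi_SU)P=P\{U_{SS}+2\diag(c)\}P,\qquad\|c\|\le\|U_{SS}\|_F/\sqrt m=O_p(\sqrt m).
\]
Both claims follow from $m=o_p(n)$.
\end{proof}

\begin{lemma}[Error of the correction]
\label{l:corr}
Let $M=PMP$ be symmetric and $\mathcal F$-measurable, with $\|M-P\Xi_{SS}P\|=o_p(\sqrt n)$. Let $A$ be its truncated inverse and let $W$ be admissible. For symmetric $H$, let $\mathcal R(H)$ be the matrix
\[
 \Xi_{TT}-(U-H)_{TS}\,A\,(U-H)_{ST}
\]
with its diagonal set to zero. There is $\varrho_n=o_p(1)$ such that (i) and (ii) hold for all $H$ simultaneously.
\begin{enumerate}[label=(\roman*)]
\item $|\ip W{\mathcal R(H)}|\le\varrho_n(1+\|H\|_F)+\|H\|_F^2/\sqrt n$.
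\item $\|\mathcal R(H)-\mathcal R(0)\|_F\le\varrho_n\sqrt n\,\|H\|_F+\|H\|_F^2/\sqrt n$.
\item $\sum q_{ij}\mathcal R(0)_{ij}^2\to^P0$ for nonnegative weights $q_{ij}$ that depend only on $S$ and have bounded sum.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A=PAP$, $\|A\|\le n^{-1/2}$, and $\|A\|_F^2\le m/n=o_p(1)$. By Lemma~\ref{l:nodes}(ii), the hypotheses of Lemma~\ref{l:det} hold on an event in $\mathcal F$ whose probability tends to one. We work on that event. For $i,j\in T$, Lemma~\ref{l:det} gives
\[
 \Xi_{ij}-\Xi_{iS}A\Xi_{Sj}=\psi_i^\top\mathcal M\psi_j,\qquad A\Xi_{Sj}=\mathcal N\psi_j,\qquad\|\mathcal M\|\le64,\quad\|\mathcal N\|\le6,
\]
with $\mathcal M=t^{-1}\Omega^{1/2}(J-JF^\top AFJ)\Omega^{1/2}$ and $\mathcal N=t^{-1/2}AFJ\Omega^{1/2}$. For $i\ne j$, therefore,
\begin{equation}
 \mathcal R(0)_{ij}=\psi_i^\top\mathcal M\psi_j-\zeta_{iS}\mathcal N\psi_j-\zeta_{jS}\mathcal N\psi_i-\zeta_{iS}A\zeta_{Sj}.
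 \label{eq:R0}
\end{equation}

Sum \eqref{eq:R0} against $W$. The first term contributes $o_p(1)$ by Lemma~\ref{l:nodes}(iii). Given $\mathcal F$, each of the two middle terms contributes a centered variable with variance at most
\[
 B\|A\Xi_{ST}W\|_F^2\le36B\sum_i\Bigl\|\sum_jW_{ij}\psi_j\Bigr\|^2=O_p(\delta).
\]
The variables $\zeta_{iS}A\zeta_{Sj}$, $i<j$, are conditionally centered and uncorrelated, with variances at most $B^2\|A\|_F^2$. Hence $\ip W{\mathcal R(0)}=o_p(1)$.

The same bounds, with $E[\|A\zeta_{ST}W\|_F^2\mid\mathcal F]\le B\|A\|_F^2$, give $\|AU_{ST}W\|_F=o_p(1)$. This calculation uses only $\|W\|_F\le1$. Applying it to $n^{-1/2}I$ gives $\|AU_{ST}\|_F=o_p(\sqrt n)$. Off the diagonal,
\[
 \mathcal R(H)-\mathcal R(0)=H_{TS}AU_{ST}+U_{TS}AH_{ST}-H_{TS}AH_{ST}.
\]
The last term has Frobenius norm at most $\|H\|_F^2/\sqrt n$. Each of the other two has Frobenius norm at most $\|H\|_F\|AU_{ST}\|_F$, and its inner product with $W$ is at most $\|H\|_F\|AU_{ST}W\|_F$ in absolute value. This proves (i) and (ii).

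Finally, \eqref{eq:R0} gives
\[
 E[\mathcal R(0)_{ij}^2\mid\mathcal F]\le C\bigl(\|\psi_i\|^2\|\psi_j\|^2+\|\psi_i\|^2+\|\psi_j\|^2+m/n\bigr).
\]
Given $S$, the right side has mean at most $C(\delta+m/n)$ by Lemma~\ref{l:nodes}(i). Markov's inequality proves (iii).
\end{proof}

\subsection{A weak interaction hides its covariance}

Let $\mathcal G$ be a symmetric $n\times n$ matrix with independent $N(0,1)$ entries above the diagonal and $N(0,2)$ entries on it. Its law is invariant under orthogonal conjugation.

\begin{lemma}[Total variation bound]
\label{l:spike}
Let $g\sim N(0,I_n)$ and $f\sim N(0,\Sigma)$ be independent of $\mathcal G$, and let $0\le\lambda\le n^{-1/2}/10$. The total variation distance between the laws of $\lambda gg^\top+\mathcal G$ and $\lambda ff^\top+\mathcal G$ is at most $C\lambda(1+\|\Sigma-I\|_F)$, where $C$ is universal.
\end{lemma}

\begin{proof}
For $u\in[0,\infty)^n$, let $\mathbb Q_u$ be the law of $\mathcal G+[\sqrt{u_ju_l}\,e_je_l]_{j,l}$, where the $e_j$ are independent random signs.

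\textit{Step 1: A Lipschitz bound.}\quad
We show that $\mathbb Q_u$ and $\mathbb Q_w$ are within $C\|u-w\|$ whenever $\|u\|,\|w\|\le1/2$. The diagonal is independent of the other entries and has law $N(u,2I)$, so it contributes at most $\|u-w\|$. Let $L_u$ be the likelihood ratio of the off-diagonal entries relative to pure noise. Gaussian integration gives
\[
 E[L_uL_w]=E\exp\Bigl\{\frac12\Bigl(\sum_j\sqrt{u_jw_j}\,e_j\Bigr)^2-\frac12\sum_ju_jw_j\Bigr\}=E\exp\Bigl\{\sum_j\varphi(u_jw_j)\Bigr\},
\]
where $\varphi(x)=\log\cosh(\gamma\sqrt x)-x/2$ and $\gamma\sim N(0,1)$. We have $\cosh y=\prod_k(1+y^2/c_k)$, with $c_k=\pi^2(k-\frac12)^2$ and $\sum_kc_k^{-1}=\frac12$. Hence, for $x\ge0$,
\[
 \varphi(x)\le\gamma^2x/2,\qquad|\varphi'(x)|\le(1+\gamma^2)/2,\qquad|\varphi''(x)|\le\gamma^4/4 .
\]
Put $h=w-u$, $u(s)=u+sh$, and $k(s,s')=E[L_{u(s)}L_{u(s')}]$. Then
\[
 \partial_s\partial_{s'}k=E\Bigl[e^{\sum_j\varphi_j}\Bigl\{\sum_j\varphi_j'h_ju_j(s')\sum_j\varphi_j'h_ju_j(s)+\sum_j\bigl(\varphi_j'+\varphi_j''u_j(s)u_j(s')\bigr)h_j^2\Bigr\}\Bigr],
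\]
where the subscript $j$ on $\varphi$ denotes evaluation at $u_j(s)u_j(s')$. Since $\sum_j\varphi_j\le\gamma^2/8$, the integrand is bounded by $C\|h\|^2(1+\gamma^4)e^{\gamma^2/8}$, which is integrable. Therefore
\[
 E(L_w-L_u)^2=\int_0^1\!\!\int_0^1\partial_s\partial_{s'}k\,ds\,ds'\le C\|w-u\|^2 .
\]
Cauchy--Schwarz completes the step.

\textit{Step 2: Averaging over magnitudes.}\quad
By orthogonal invariance we may take $\Sigma$ diagonal. The two laws in the lemma are then the mixtures of $\mathbb Q_u$ and $\mathbb Q_w$ over $u_j=\lambda g_j^2$ and $w_j=\lambda\Sigma_{jj}g_j^2$. By Step~1, their distance is at most
\[
 CE\|w-u\|+P(\|w-u\|>1/4)+P(\|u\|>1/4).
\]
Since $E\|w-u\|^2=3\lambda^2\|\Sigma-I\|_F^2$, the first two terms are at most $C\lambda\|\Sigma-I\|_F$. The variable $\|u\|^2$ has mean $3n\lambda^2<1/32$ and variance $96n\lambda^4$. By Chebyshev's inequality, the last term is at most $Cn\lambda^4\le C\lambda$.
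\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Armstrong et al.(2022)]{awz}
Armstrong, T. B., M. Weidner, and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

\bibitem[Bai(2009)]{bai}
Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77, 1229--1279.

\bibitem[Canen and Sugiura(2024)]{canen}
Canen, N. and K. Sugiura (2024). Inference in linear dyadic data models with network spillovers. \emph{Political Analysis} 32.

\bibitem[Chen et al.(2021)]{cfw}
Chen, M., I. Fern\'andez-Val, and M. Weidner (2021). Nonlinear factor models for network and panel data. \emph{Journal of Econometrics} 220, 296--324.

\bibitem[Conley(1999)]{conley}
Conley, T. G. (1999). GMM estimation with cross sectional dependence. \emph{Journal of Econometrics} 92, 1--45.

\bibitem[Davezies et al.(2025)]{ddg}
Davezies, L., X. D'Haultf{\oe}uille, and Y. Guyonvarch (2025). Analytic inference with two-way clustering. arXiv:2506.20749.

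\bibitem[Freeman and Kristensen(2026)]{fk}
Freeman, H. and D. Kristensen (2026). Inference on linear regressions with two-way unobserved heterogeneity. arXiv:2605.06491.

\bibitem[Freeman and Weidner(2023)]{fw}
Freeman, H. and M. Weidner (2023). Linear panel regressions with two-way unobserved heterogeneity. \emph{Journal of Econometrics} 237.

\bibitem[Hounyo and Lin(2026)]{hl}
Hounyo, U. and J. Lin (2026). Beyond Gaussian limits: Panel inference with spatially and serially dependent common effects. arXiv:2605.00709.

\bibitem[Hounyo, Lin, and Song(2026)]{hls}
Hounyo, U., J. Lin, and X. Song (2026). Robust inference for dyadic data with spatially dependent nodes. arXiv:2605.28349.

\bibitem[Hounyo, Lin, Song, and Wang(2026)]{hlsw}
Hounyo, U., J. Lin, X. Song, and H. Wang (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.

\bibitem[Jochmans(2026)]{jochmans}
Jochmans, K. (2026). Two-way clustering with non-exchangeable data. Working paper.

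\bibitem[Lata{\l}a(2005)]{latala}
Lata{\l}a, R. (2005). Some estimates of norms of random matrices. \emph{Proceedings of the American Mathematical Society} 133, 1273--1282.

\bibitem[Leung(2022)]{leung}
Leung, M. P. (2022). Dependence-robust inference using resampled statistics. \emph{Journal of Applied Econometrics} 37, 270--285.

\bibitem[Moon and Weidner(2015)]{moon}
Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83, 1543--1579.

\bibitem[M\"uller and Watson(2022)]{muller}
M\"uller, U. K. and M. W. Watson (2022). Spatial correlation robust inference. \emph{Econometrica} 90, 2901--2935.

\bibitem[Nakatsukasa and Park(2023)]{nakatsukasa}
Nakatsukasa, Y. and T. Park (2023). Randomized low-rank approximation for symmetric indefinite matrices. \emph{SIAM Journal on Matrix Analysis and Applications} 44.

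\bibitem[Owen and Perry(2009)]{owen}
Owen, A. B. and P. O. Perry (2009). Bi-cross-validation of the SVD and the nonnegative matrix factorization. \emph{Annals of Applied Statistics} 3, 564--594.

\bibitem[Perry et al.(2018)]{perry}
Perry, A., A. S. Wein, A. S. Bandeira, and A. Moitra (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. \emph{Annals of Statistics} 46, 2416--2451.

\bibitem[Menzel(2021)]{menzel}
Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--2188.

\bibitem[Williams and Seeger(2001)]{williams}
Williams, C. K. I. and M. Seeger (2001). Using the Nystr\"om method to speed up kernel machines. \emph{Advances in Neural Information Processing Systems} 13.

\bibitem[Zeleneev(2026)]{zeleneev}
Zeleneev, A. (2026). Identification and estimation of network models with nonparametric unobserved heterogeneity. arXiv:2602.06885.

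\end{thebibliography}
\end{document}
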